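\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{obse}[theo]{Observation}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notations}
\newtheorem{exem}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\pe}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\el}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\h}{\mathfrak h}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hom}{\operatorname{Hom}}
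\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Blocks of the unitary dual of a real reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a real reductive group. We show that cohomological induction in the good range is a Morita equivalence between subquotients of \emph{full} group $C^*$-algebras. Together with the FPP theorem of Davis and Mason-Brown, this splits $C^*(G)$ into blocks that fall into finitely many Morita classes; up to homeomorphism, the unitary dual has finitely many connected components. For connected $G$, we determine all components that contain a discrete series or a Vogan--Zuckerman module. We then extend the Connes--Kasparov description of $K$-theory to those components.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\mathbf G(\R)$, where $\mathbf G$ is a connected reductive group over $\R$, and fix a maximal compact subgroup $K$. With the Fell topology, the unitary dual $\widehat G$ is the spectrum of the full algebra $C^*(G)$. The tempered dual $\widetilde G$ is the closed subset attached to the reduced algebra $C^*_r(G)$.

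The space $\widetilde G$ is well understood. Harish-Chandra's theory lists its connected components, $C^*_r(G)$ is known up to Morita equivalence \cite{CCH,CHST}, and its $K$-theory is given by the Connes--Kasparov isomorphism. Lowest $K$-types cut it into pieces that match those of the dual of the Cartan motion group \cite{Higson,Afg}. Afgoustidis and Aubert \cite{AA} proved that the resulting Mackey--Higson bijection is continuous; see \cite{CHR,AC,GE} for later refinements.

Much less is known about $\widehat G$. Its points are not classified in general, complementary series join different components of $\widetilde G$, and Kazhdan's property (T) makes the Connes--Kasparov isomorphism fail for $C^*(G)$. Convergence can be read from characters \cite{Milicic}, and Vogan \cite{Visol} decided which Vogan--Zuckerman modules are isolated. The algebra $C^*(G)$ itself has mostly been studied one group at a time (see for instance \cite{Valette}).

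In this paper we obtain a structure theorem for $C^*(G)$ that needs no classification of $\widehat G$. An elliptic element $x$ of the dual of the Lie algebra determines a $\theta$-stable parabolic subalgebra $\q_x=\el_x+\uu_x$, a Levi subgroup $L_x$, and a cohomological induction functor $\LL_x$. Call a simple Lie group \emph{Kazhdan} if it is noncompact and has property (T).

\begin{theo}\label{main}
\begin{enumerate}[(a)]
\item \emph{(Theorem \ref{morita}.)} The functor $\LL_x$ maps the good range of $\widehat{L_x}$ homeomorphically onto a locally closed subset of $\widehat G$. It is implemented by a Morita equivalence between the corresponding subquotients of $C^*(L_x)$ and $C^*(G)$.
\item \emph{(Theorems \ref{blocks} and \ref{cells}.)} The algebra $C^*(G)$ is a direct sum of blocks indexed by elliptic orbits, and these blocks fall into finitely many Morita classes. Each has a finite composition series whose subquotients are Morita equivalent to algebras $C_0(\R^d)$. In particular, $\widehat G$ has finitely many connected components up to homeomorphism.
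\item \emph{(Theorem \ref{components}.)} Suppose $G$ is connected. Let $\widehat G_\reg$ be the union of the components of $\widehat G$ that contain a Vogan--Zuckerman module. It consists exactly of the representations $\LL_x(\psi\otimes Z)$, where $\psi$ is a dominant unitary character of $L_x$ and $Z$ is a spherical unitary representation that is trivial on the Kazhdan factors of $L_x$.
\item \emph{(Theorem \ref{ktheory}.)} The $K$-theory of the summand of $C^*(G)$ attached to $\widehat G_\reg$ is free abelian. It has one generator for each family of Vogan--Zuckerman modules whose Levi subgroup has only Kazhdan simple factors. The regular representation keeps the generators with abelian Levi subgroup and kills the others.
\end{enumerate}
\end{theo}

Parts (c) and (d) are explicit for every connected $G$, exceptional groups included: the only complementary series that enter are the spherical ones of $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$. They rest on a strengthening of Kazhdan's theorem (Proposition \ref{gap}): for a Kazhdan group, the real parts of unitary infinitesimal characters cannot approach the boundary of $\conv(W\rho)$ from inside. We also find which discrete series share a component of $\widehat G$, and when the kernel of $K_*(C^*(G))\to K_*(C^*_r(G))$ is finitely generated.

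Several ingredients are due to others. The partition of $\widehat G$ behind (b) is that of Salamanca-Riba and Vogan \cite{SRV}. They conjectured that cohomological induction gives a bijection on each piece, and they considered the partition from the point of view of the Fell topology \cite[\S8]{SRV}. That bijection follows rather quickly from the FPP theorem \cite{DMB}, our deepest input (for $\mathrm U(p,q)$, see \cite{Wong}). We claim neither it nor the idea that the pieces should be open and closed. The homomorphism of Hecke algebras in \S\ref{sec:morita} is a version of one used by Vogan \cite{V79}. Cutting a group $C^*$-algebra into corners by lowest $K$-types is the method of \cite{Higson,Afg}. To our knowledge, the Morita equivalences, the finiteness statements, and parts (c) and (d) are new.

We gather the representation theory in \S\ref{sec:prelim} and prove (a) in \S\ref{sec:morita}. Part (b) is in \S\ref{sec:blocks}, and parts (c) and (d) are in \S\ref{sec:reg}.

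Let us finally say what is not done. Theorem \ref{main} reduces $C^*(G)$ to finitely many algebras, and Proposition \ref{model} describes them through finitely generated Hecke algebras. Outside $\widehat G_\reg$ we do not compute them: that would amount to classifying $\widehat G$. We also say nothing about the admissible dual.

\section{Lowest $K$-types and cohomological induction}\label{sec:prelim}

\subsection{The polytope $\conv(W\rho)$}

\begin{nota}
Lie algebras are complexified unless they carry the subscript $\R$. Write $\g=\ka\oplus\pe$ for the Cartan decomposition and $\theta$ for the Cartan involution. Fix a maximal torus $T$ of $K$, and let $\h=\mathfrak t\oplus\mathfrak a$ be the centralizer of $\mathfrak t$.

An invariant form makes $E=i\mathfrak t_\R^*\oplus\mathfrak a_\R^*$ a Euclidean space. It contains the roots and carries the Weyl group $W$. Put $E_c=i\mathfrak t_\R^*$; the group $N_K(T)$ acts on it through elements of $W$. Real parts in $\h^*$ are taken with respect to $E$. We write $\chi_X\in\h^*/W$ for the infinitesimal character of a module $X$, and use the same symbol for a representative.

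Let $\PP=\conv(W\rho)$. For $x\in E$, let $\el_x$ (resp.\ $\uu_x$) correspond to the roots $\beta$ with $\ip{x}{\beta}=0$ (resp.\ $>0$). Let $W_x$ and $\PP_x$ be the Weyl group and the polytope of $\el_x$, and let $\rho_x$ be half the sum of the roots of $\uu_x$. The maximum of $\ip{\cdot}{x}$ on $\PP$ is $h(x)=\ip{\rho_x}{x}$. It is reached on the face $\FF_x=\rho_x+\PP_x$.

We call $v\in E$ \emph{$x$-positive} if $\ip v\beta>0$ for all roots $\beta$ of $\uu_x$. Finally, $s(v)$ denotes $v$ minus its nearest point in $\PP$. The map $s$ is continuous and commutes with $W$ and $\theta$.
\end{nota}

\begin{obse}\label{obs}
\begin{enumerate}[(a)]
\item If $p\in\FF_x$ and $\beta$ is a root of $\uu_x$, then $\ip p{\beta^\vee}\ge1$.
\item We have $s(v)=x$ if and only if $v\in x+\FF_x$.
\item Suppose $v$ is $x$-positive. Then $\FF_v\subset\FF_x$, and every closed chamber containing $v$ contains $x$. For $w\in W$ we have $\ip{wv}x\le\ip vx$, with equality only if $w\in W_x$.
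\end{enumerate}
\end{obse}

Indeed, the vertices of $\FF_x$ are the half-sums of the positive systems that contain the roots of $\uu_x$, and (b) is the usual characterization of a nearest point. For (c), note that a root orthogonal to $v$ is orthogonal to $x$.\qed

\medskip
For $\mu\in\widehat K$, let $m(\mu)\subset E_c$ be the $N_K(T)$-orbit of a highest weight of $\mu$ plus $2\rho_c$, where $2\rho_c$ is the sum of the positive roots of $\ka$. The lowest $K$-types of a module are those that minimize $|m(\mu)|$. Put $a(\mu)=s(m(\mu))$. In \cite{SRV}, the parameters $a(\mu)$ and $s(a(\mu))$ are called $\lambda_a(\mu)$ and $\lambda_u(\mu)$.

\subsection{Cohomological induction}

Fix $x\in E_c$, and let $H_x\in\mathfrak t$ be the element dual to $x$. Put $\q=\el+\uu=\el_x+\uu_x$. The centralizer $L=L_x$ of $H_x$ in $G$ is again the group of real points of a connected reductive group. For an $(\el,L\cap K)$-module $Z$, set $Z^\#=Z\otimes\bigwedge^{\mathrm{top}}\uu$ and
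\[
\LL_{x,j}(Z)=\Pi_j\big(U(\g)\otimes_{U(\bar\q)}Z^\#\big),\qquad
\LL^K_{x,j}(Z)=\Pi_j\big(U(\ka)\otimes_{U(\bar\q\cap\ka)}Z^\#\big),
\]
where the $\Pi_j$ are the derived Bernstein functors \cite[Ch.~V]{KV}. We omit $j$ when $j=\dim\uu\cap\ka$. Inclusion induces the \emph{bottom-layer map} $\mathcal B_Z:\LL^K_x(Z)\to\LL_x(Z)$, which is natural in $Z$.

An irreducible $Z$ is \emph{good} if $\re\chi_Z+\rho_x$ is $x$-positive. We call it \emph{very good} if $\ip{\re\chi_Z+\rho_x}{\beta^\vee}>1$ for all roots $\beta$ of $\uu$.

\begin{theo}[Zuckerman, Vogan]\label{good}
If $Z$ is irreducible, then $\LL_x(Z)$ has finite length and infinitesimal character $\chi_Z+\rho_x$. If $Z$ is good, then $\LL_x(Z)$ is irreducible, and it is unitary if and only if $Z$ is. In the good range, induction can be performed in stages.
\end{theo}

See \cite[Theorems 1.2 and 1.3]{V84} and \cite[Ch.~VIII, IX, XI]{KV}.\qed

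\medskip
The next lemma is the standard estimate on the bottom layer. We include the argument because we shall apply it to modules that are not admissible.

\begin{lemm}\label{blattner}
Suppose $H_x$ acts on $Z$ by a scalar $c$, and let $\mu\in\widehat K$.
\begin{enumerate}[(a)]
\item If $\mu$ occurs in $\LL_x(Z)$, then $\ip mx\ge c+2h(x)$ for some $m\in m(\mu)$.
\item If $\ip mx\le c+2h(x)$ for all $m\in m(\mu)$, then $\mathcal B_Z$ is bijective on $\mu$-isotypic components.
\end{enumerate}
\end{lemm}

\begin{proof}
The $(\ka,L\cap K)$-module $U(\g)\otimes_{U(\bar\q)}Z^\#$ has an exhaustive increasing filtration that starts with $U(\ka)\otimes_{U(\bar\q\cap\ka)}Z^\#$. The later quotients have the same form, with $Z$ replaced by pieces $Y$ of $S^n(\uu\cap\pe)\otimes Z$, $n\ge1$ \cite[Ch.~V]{KV}. On each such piece, $H_x$ acts by a scalar larger than $c$.

By the long exact sequences, it is enough to prove the following: if $H_x$ acts on $Y$ by $c'$ and $\mu$ occurs in some $\LL^K_{x,j}(Y)$, then $\ip mx\ge c'+2h(x)$ for some $m\in m(\mu)$.

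Choose the positive roots of $\ka$ so that $x$ is dominant. By Bott's theorem, $\mu$ has a highest weight $\mu'$ such that $\mu'+\rho_c$ is conjugate, under the Weyl group of $\ka$, to $y+2\rho(\uu\cap\pe)+\rho_c$ for a highest weight $y$ of $Y$. Since $\mu'+\rho_c$ and $x$ are dominant,
\[\ip{\mu'+2\rho_c}x\ge\ip{y+2\rho(\uu\cap\pe)+2\rho_c}x=c'+2h(x).\qedhere\]
\end{proof}

\subsection{Vogan's classification}

\begin{theo}[Vogan]\label{vogan}
Let $X$ be an irreducible $(\g,K)$-module with a lowest $K$-type $\mu$.
\begin{enumerate}[(a)]
\item The type $\mu$ has multiplicity one in $X$, and the orbit $a(X)=a(\mu)$ depends only on $X$.
\item The module $X$ is the composition factor containing $\mu$ of some $\Ind_{MAN}^G(\sigma\otimes e^\nu)$. Here $MAN$ and the discrete series $\sigma$ depend only on $\mu$, and $\chi_X$ is conjugate to an orthogonal sum $a+\nu$ with $a\in a(\mu)$. The module $X$ is tempered if and only if $\re\nu=0$. When $\nu=0$, its only lowest $K$-type is $\mu$.
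\item Let $x,a\in E_c$, with $a$ $x$-positive. Then $\LL^K_x$ is a bijection from the $(L_x\cap K)$-types $\tau$ with $a-\rho_x\in a(\tau)$ onto the $K$-types $\mu$ with $a\in a(\mu)$, and $m(\tau)+2\rho_x\subset m(\LL^K_x\tau)$. If $Z$ is irreducible and $a-\rho_x\in a(Z)$, the images of its lowest types are the lowest $K$-types of one composition factor of $\LL_x(Z)$. This defines a bijection from the classes of such $Z$ onto the classes of irreducible $X$ with $a\in a(X)$.
\end{enumerate}
\end{theo}

See \cite[Ch.~6]{V81}, \cite[\S\S2--5]{SRV} and \cite{Vbranch}. Part (c) is Vogan's classification when $x=a$, and the general case follows by induction in stages.\qed

\medskip
If $X$ is Hermitian, then $\theta\re\chi_X\in W\re\chi_X$. In the notation of (b), the elements $a\pm\re\nu$ are then conjugate, so that
\begin{equation}\label{star}
a(X)\subset\conv(W\re\chi_X).
\end{equation}
In particular, a bound on $\re\chi_X$ leaves finitely many possible lowest $K$-types.

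We shall also use the reduction to real infinitesimal character \cite[Theorem 16.10]{Knapp}. Every $\pi\in\widehat G$ is unitarily induced from some $\sigma\otimes e^{i\nu}$, where $\sigma$ is unitary with real infinitesimal character. Replace $\nu$ by $0$ and take the summand that contains a given lowest $K$-type $\mu$ of $\pi$. We obtain $\pi'\in\widehat G$, with lowest $K$-type $\mu$ and infinitesimal character $\re\chi_\pi$. We call $\pi'$ the \emph{real companion} of $(\pi,\mu)$.

\subsection{The FPP theorem}

Fix a $\theta$-stable positive system. For a simple root $\alpha$, put $\omega_\alpha=\varpi_\alpha+\varpi_{\theta\alpha}$, where the $\varpi_\alpha$ are the fundamental weights.

\begin{theo}[Davis and Mason-Brown]\label{fpp}
Suppose $\pi\in\widehat G$ has real dominant infinitesimal character $\lambda$, and $\ip\lambda{\alpha^\vee}>1$ for a simple root $\alpha$. Then there is $w\in W$ with $w\omega_\alpha\in E_c$ such that $\pi\simeq\LL_{w\omega_\alpha}(Z)$, where $Z$ is irreducible with infinitesimal character $w\lambda-\rho_{w\omega_\alpha}$.
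\end{theo}

This is \cite[Theorem 3.1]{DMB}. The type of the parabolic subalgebra is the one used in their proof; see also \S2.2 of that paper.\qed

\medskip
For $x\in E_c$ and $\pi\in\widehat G$, put $t_x(\pi)=\max_{w\in W}\ip{w\re\chi_\pi}x$. It depends on $x$ only through $Wx$.

\begin{prop}\label{exhaust}
Let $x\in E_c$.
\begin{enumerate}[(a)]
\item Suppose $Z\in\widehat{L_x}$ is good, and put $\pi=\LL_x(Z)$. Every $a\in a(Z)+\rho_x$ is $x$-positive and lies in $a(\pi)$. If $H_x$ acts on $Z$ by $c$, then
\begin{equation}\label{t}
t_x(\pi)=c+h(x)=\max_{w\in W}\ip{wa}x.
\end{equation}
Moreover $\pi$ is tempered if and only if $Z$ is.
\item Suppose $\LL_x(Z)\simeq\LL_{x'}(Z')$, where $x'\in Wx\cap E_c$ and $Z,Z'$ are good and unitary. Then $(x,Z)$ and $(x',Z')$ are conjugate under $N_K(T)$.
\item Suppose $\pi\in\widehat G$, and some representative $\lambda$ of $\re\chi_\pi$ satisfies $\ip\lambda{\beta^\vee}>1$ for all roots $\beta$ of $\uu_x$. Then $\pi\simeq\LL_{x'}(Z)$, with $x'\in Wx\cap E_c$ and $Z$ unitary and very good.
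\end{enumerate}
\end{prop}

\begin{proof}
(a) The $x$-positive cone is convex and $W_x$-stable, so \eqref{star} for $L_x$ shows that $a$ is $x$-positive. Theorem \ref{vogan}(c) then gives $a\in a(\pi)$. Both $a$ and $\re\chi_Z+\rho_x$ pair with $x$ to $c+h(x)$, so \eqref{t} follows from Observation \ref{obs}(c). The elements $a-\rho_x$ and $\re\chi_Z$ also have the same pairing with $\rho_x$, which lies in $E_c$ and is central for $\el_x$. Hence
\[|\re\chi_\pi|^2-|a|^2=|\re\chi_Z|^2-|a-\rho_x|^2.\]
By Theorem \ref{vogan}(b), temperedness is the vanishing of this number.

(b) After a conjugation, one element $a$ lies in both $a(Z)+\rho_x$ and $a(Z')+\rho_{x'}$. A closed chamber containing $a$ contains $x$ and $x'$, so $x=x'$. Now apply Theorem \ref{vogan}(c).

(c) Let $\mu$ be a lowest $K$-type of $\pi$. Take $m\in m(\mu)$ and put $a=s(m)$. Choose a $\theta$-stable positive system for which $m$ is dominant, and replace $x$ and $\lambda$ by their dominant conjugates. These are fixed by $\theta$, and they still satisfy the hypothesis.

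Let $\alpha$ be a simple root with $\ip x\alpha>0$. Apply Theorem \ref{fpp} to the real companion of $(\pi,\mu)$, and then Lemma \ref{blattner}(a). Since $m$ and $\omega_\alpha$ are dominant, we obtain
\[\ip m{\omega_\alpha}\ge\ip\lambda{\omega_\alpha}+h(\omega_\alpha).\]
Let $\omega$ be the sum of these $\omega_\alpha$, so that $\q_\omega=\q_x$. As $m-a\in\PP$, we get $\ip a\omega\ge\ip\lambda\omega$. By \eqref{star}, this forces $a\in\conv(W_x\lambda)$. Thus $a$ is $x$-positive and $\ip a\omega=\ip\lambda\omega$.

By Theorem \ref{vogan}(c), $\pi$ is a composition factor of some $\LL_x(Z)$ with $a-\rho_x\in a(Z)$. The element $\re\chi_Z+\rho_x$ of $W\lambda$ pairs with $\omega$ to $\ip a\omega=\ip\lambda\omega$, so it lies in $W_x\lambda$. Therefore $Z$ is very good, and Theorem \ref{good} finishes the proof.
\end{proof}

\section{Cohomological induction as a Morita equivalence}\label{sec:morita}

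\subsection{Corners of $C^*(G)$}

For a locally closed subset $Y$ of $\widehat G$, write $C^*(G)_Y$ for the subquotient of $C^*(G)$ with spectrum $Y$. These algebras are liminal.

The representations that contain a given $K$-type form an open subset of $\widehat G$. The map $\pi\mapsto\chi_\pi$ is continuous, because matrix coefficients that converge locally uniformly converge as distributions.

We shall twice use Kaplansky's Stone--Weierstrass theorem \cite[\S11.1]{Dixmier}. It says that a $C^*$-subalgebra $B$ of a liminal algebra $A$ equals $A$ if it is \emph{rich}, that is, if the irreducible representations of $A$ remain irreducible and pairwise inequivalent on $B$.

Let $R$ be the Hecke algebra of $(\g,K)$: the $*$-algebra of bi-$K$-finite distributions on $G$ with support in $K$ \cite[Ch.~I]{KV}. Let $F$ be a subset of $\widehat K$. For each $\mu\in F$, choose a minimal projection $e_\mu\in C^\infty(K)$ of type $\mu$, so that $e_\mu X\simeq\Hom_K(\mu,X)$. Put
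\[e=\sum_{\mu\in F}e_\mu,\qquad \HH=\bigoplus_{\mu,\mu'\in F}e_{\mu'}Re_\mu.\]
Then $e$ is a projection in the multiplier algebra of $C^*(G)$. The map $X\mapsto eX$ is a bijection from the irreducible $(\g,K)$-modules with $eX\neq0$ onto the irreducible $\HH$-modules.

\begin{lemm}\label{corner}
Let $O\subset\h^*/W$ be open, and let $Y$ be open and closed in $\{\pi\in\widehat G:\chi_\pi\in O\}$. Then $eC^*(G)_Ye$, viewed as an algebra of operator fields over $Y$, is generated by the fields
\[\pi\mapsto\varphi(\chi_\pi)\,\pi(r),\qquad \varphi\in C_c(O),\ r\in\HH.\]
\end{lemm}

\begin{proof}
Let $\Omega$ and $\Omega_K$ be the Casimir elements of $G$ and $K$. Let $p$ be the heat kernel at time $1$ of the elliptic operator $\Omega-2\Omega_K$. It is invariant under conjugation by $K$, and all its derivatives are integrable \cite{Robinson}. For $r\in e_{\mu'}Re_\mu$ we thus have $r*p\in L^1(G)$ and
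\[\pi(r*p)=C_\mu\,e^{\ip{\chi_\pi}{\chi_\pi}}\,\pi(r),\]
where $C_\mu$ is a positive constant.

The function $\pi\mapsto1_Y(\pi)\varphi(\chi_\pi)e^{-\ip{\chi_\pi}{\chi_\pi}}$ is bounded and continuous on $\widehat G$. By the Dauns--Hofmann theorem, the fields in the statement therefore belong to $eC^*(G)_Ye$. They determine $\chi_\pi$ and the irreducible $\HH$-module $e\pi$, so they generate a rich subalgebra.
\end{proof}

\subsection{A homomorphism of Hecke algebras}\label{hecke}

Fix $x\in E_c$ and $c\in\R$, and put $L=L_x$. Let $\mathcal C$ be the category of all $(\el,L\cap K)$-modules on which $H_x$ acts by $c$. Let $F_L$ be the set of $(L\cap K)$-types $\tau$ on which $H_x$ acts by $c$, and for which $a(\tau)+\rho_x$ consists of $x$-positive elements. Put $F=\LL^K_x(F_L)$.

The map $\LL^K_x:F_L\to F$ is a bijection. This follows from Theorem \ref{vogan}(c), because an element of $N_K(T)$ that carries one $x$-positive point to another fixes $x$, and so lies in $L$. Form $e,\HH$ for $F$, and $e_L,\HH_L$ for $F_L$.

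\begin{lemm}\label{beta}
There are a linear isomorphism $\beta_Z:e_LZ\to e\LL_x(Z)$, natural in $Z\in\mathcal C$, and a homomorphism $\phi:\HH\to\HH_L$, such that
\[r\circ\beta_Z=\beta_Z\circ\phi(r)\qquad(r\in\HH).\]
If $Z$ is irreducible, unitary and good, then $\beta_Z$ is unitary.
\end{lemm}

\begin{proof}
For $\tau\in F_L$ and $\mu=\LL^K_x(\tau)$, define
\[\beta_Z:\Hom_{L\cap K}(\tau,Z)\to\Hom_K(\mu,\LL_x(Z)),\qquad f\mapsto\mathcal B_Z\circ\LL^K_x(f).\]
Take $m_0\in m(\tau)+2\rho_x$. It lies in $a(\tau)+\rho_x+\FF_x$, so it is $x$-positive, and $\ip{m_0}x=c+2h(x)$. By Observation \ref{obs}(c), Lemma \ref{blattner}(b) applies to $\mu$.

To see that $\beta_Z$ is bijective, it remains to check that $\tau$ is the only type $\tau'$ of $Z$ for which $\LL^K_x(\tau')$ contains $\mu$. For such a $\tau'$, the Borel--Weil theorem gives $k\in N_K(T)$ with $km_0\in m(\tau')+2\rho_x$. Then $\ip{km_0}x=\ip{m_0}x$, so $k\in L$ and $m(\tau')=m(\tau)$. Hence $\tau'\in F_L$, and $\tau'=\tau$.

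Now let $\tau_1,\tau_2\in F_L$ have images $\mu_1,\mu_2$, and let $r\in e_{\mu_2}Re_{\mu_1}$. Then $\beta^{-1}r\beta$ is a natural transformation from $Z\mapsto e_{\tau_1}Z$ to $Z\mapsto e_{\tau_2}Z$. Let $R_L$ be the Hecke algebra of $(\el,L\cap K)$. The first functor is represented by $R_Le_{\tau_1}$, which belongs to $\mathcal C$. By Yoneda's lemma, $\beta^{-1}r\beta$ is given by a unique element $\phi(r)$ of $e_{\tau_2}R_Le_{\tau_1}$. Uniqueness makes $\phi$ multiplicative.

For the last assertion we use \cite[\S\S VI.4--VI.7 and Ch.~IX]{KV}. An invariant Hermitian form on $Z$ induces Shapovalov forms on $\LL_x(Z)$ and $\LL^K_x(Z)$, and $\mathcal B_Z$ preserves them. The second form depends only on the restriction to $L\cap K$, and is compatible with pull-back by $(L\cap K)$-maps. It is positive definite if the form on $Z$ is; so is the first when $Z$ is also good.

Give $\mu=\LL^K_x(\tau)$ its Shapovalov form. Then $\beta_Z$ takes isometric embeddings of $\tau$ to isometric embeddings of $\mu$, and so it is unitary.
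\end{proof}

\subsection{The equivalence}

\begin{theo}\label{morita}
Let $x\in E_c$ and $L=L_x$. Let $U\subset\widehat L$ be the open set of good representations.
\begin{enumerate}[(a)]
\item The set $\LL_x(U)$ is locally closed in $\widehat G$. There is a Morita equivalence between $C^*(L)_U$ and $C^*(G)_{\LL_x(U)}$ that induces $\LL_x$ on irreducible representations. It descends to the reduced quotients.
\item The image of the set of very good representations is open in $\widehat G$. In particular, a very good $Z$ is isolated in $\widehat L$ if and only if $\LL_x(Z)$ is isolated in $\widehat G$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) The set $U$ is the disjoint union of the open sets $U_c=U\cap\mathcal C$, $c\in\R$. Fix $c$ and keep the notation of \S\ref{hecke}. By Proposition \ref{exhaust}(a), the lowest types of every $Z\in U_c$ lie in $F_L$. Thus $e_L$ is a full projection for $C^*(L)_{U_c}$.

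Let $O_L\subset\h^*/W_x$ be the set of good infinitesimal characters. By Observation \ref{obs}(c), the map $\chi\mapsto\chi+\rho_x$ is a homeomorphism from $O_L$ onto an open subset $O$ of $\h^*/W$. Put $Y=\{\pi\in\widehat G:\chi_\pi\in O\}$. We define a $*$-homomorphism $\Phi$ from $eC^*(G)_Ye$ to the bounded operator fields over $U_c$ by
\[\Phi(b)(Z)=\beta_Z^{-1}\circ\LL_x(Z)(b)\circ\beta_Z.\]
It takes the generator $\varphi(\chi)\,r$ of Lemma \ref{corner} to $\varphi(\chi+\rho_x)\,\phi(r)$. By the same lemma for $L$, the image of $\Phi$ lies in $e_LC^*(L)_{U_c}e_L$.

The representations $\LL_x(Z)$, $Z\in U_c$, are irreducible and nonzero on $e$. They are pairwise inequivalent by Proposition \ref{exhaust}(b). So the image of $\Phi$ is rich, and $\Phi$ is onto. It follows that $\LL_x(U_c)$ is closed in the open set $\{\pi\in Y:e\pi\ne0\}$, and that $\Phi$ induces an isomorphism
\[eC^*(G)_{\LL_x(U_c)}e\ \simeq\ e_LC^*(L)_{U_c}e_L.\]
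Both corners are full, which gives the Morita equivalence for $U_c$.

The continuous function $t_x$ equals $c+h(x)$ on $\LL_x(U_c)$. By \eqref{t} and \eqref{star}, it takes finitely many values on the part of $\LL_x(U)$ where $\re\chi$ is bounded. Near a point of $\LL_x(U_c)$, the set $\LL_x(U)$ therefore coincides with $\LL_x(U_c)$, and we may take the direct sum over $c$. The statement on reduced quotients follows from Proposition \ref{exhaust}(a).

(b) Let $\pi=\LL_x(Z)$, with $Z\in U_c$ very good, and let $\mu$ be a lowest $K$-type of $\pi$. As in Lemma \ref{beta}, there is an $x$-positive $m_0\in m(\mu)$ with $\ip{m_0}x=c+2h(x)$.

Any $\pi_1$ close enough to $\pi$ contains $\mu$ and satisfies the hypothesis of Proposition \ref{exhaust}(c). So $\pi_1=\LL_{x'}(Z')$, with $x'\in Wx$ and $Z'$ very good. By \eqref{t} and \eqref{star}, we may also assume that $t_x(\pi_1)=t_x(\pi)$, so that $H_{x'}$ acts on $Z'$ by $c$. After conjugating $(x',Z')$ by $N_K(T)$, Lemma \ref{blattner}(a) gives $\ip{m_0}{x'}\ge\ip{m_0}x$. By Observation \ref{obs}(c), this forces $x'=x$.
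\end{proof}

\section{Blocks of the unitary dual}\label{sec:blocks}

\subsection{The decomposition}

For $\xi\in E_c$, put
\[B(\xi)=\{Z\in\widehat{L_\xi}:\re\chi_Z\in\xi+\PP_\xi\}.\]
These representations are very good, by Observation \ref{obs}(a). The \emph{block} attached to $\xi$ is $\widehat G_\xi=\LL_\xi(B(\xi))$, and we write $C^*(G)_\xi$ for the corresponding algebra.

\begin{theo}\label{blocks}
The nonempty blocks, for $\xi\in E_c/N_K(T)$, form a partition of $\widehat G$ into open and closed subsets. Thus
\[C^*(G)=\bigoplus_\xi C^*(G)_\xi,\]
and $C^*(G)_\xi$ is Morita equivalent to $C^*(L_\xi)_{B(\xi)}$. The latter algebras fall into finitely many isomorphism classes. All of this is compatible with the regular representations.
\end{theo}

\begin{proof}
Let $\pi\in\widehat G$. Choose a $\theta$-fixed representative $\lambda$ of $\re\chi_\pi$, and put $\eta=s(\lambda)$. Then $\lambda\in\eta+\FF_\eta$, so Proposition \ref{exhaust}(c) applies with $x=\eta$. We get $\pi=\LL_\xi(Z)$ with $\xi=w\eta$ for some $w\in W$. The elements $\re\chi_Z+\rho_\xi$ and $w\lambda$ are $\xi$-positive and conjugate, so they differ by $W_\xi$. Hence $Z\in B(\xi)$, and the blocks cover $\widehat G$.

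On $\widehat G_\xi$ we have $s(\re\chi_\pi)\in W\xi$. With Proposition \ref{exhaust}(b), this shows that distinct blocks are disjoint.

By \eqref{star} for $L_\xi$, the orbit $a(\pi)$ meets $\xi+\FF_\xi$, so $\xi\in s(a(\pi))$. This identifies our partition with that of \cite{SRV}. It also shows that the continuous function $\pi\mapsto s(\re\chi_\pi)\in E/W$ takes locally finitely many values, and so is locally constant. Applied to $L_\xi$, this says that $B(\xi)$ is open. By Theorem \ref{morita}(b), every block is open, hence also closed. The Morita equivalence is that of Theorem \ref{morita}(a).

There are finitely many groups $L_\xi$. Fix one of them, say $L$, and let $Z_c$ be the maximal compact torus in its center. If $L_\xi=L$ and $B(\xi)$ is nonempty, then $\xi$ is the differential of a character of $Z_c$. For an algebraic character $\psi$ of the complexification of $L$, tensoring by $\psi/|\psi|$ is an automorphism of $C^*(L)$ that preserves temperedness and shifts $\xi$ by $d\psi|_{Z_c}$. These shifts form a subgroup of finite index in $\widehat{Z_c}$, which proves the last claim.
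\end{proof}

For $\mathrm{SL}(2,\R)$, the block $\xi=0$ contains the principal and complementary series and the constituents at their ends. Each remaining discrete series is a block by itself.

The Mackey--Higson bijection preserves lowest $K$-types, so it carries $\widetilde G\cap\widehat G_\xi$ onto a finite union of lowest $K$-type strata of the motion group dual. Those unions are usually not closed, as the example in \cite[\S3.2]{AA} shows. The splitting is thus a feature of $G$ that disappears under contraction.

\subsection{The structure of a block}

By Theorem \ref{blocks} we may assume that $L_\xi=G$. Let $F$ be the finite set of $K$-types with $a(\mu)\subset\xi+\PP$, and form $e$ and $\HH$. By \eqref{star}, the projection $e$ is full for $C^*(G)_\xi$. By a theorem of Harish-Chandra, $\HH$ is a finitely generated module over the center of $U(\g)$. It is therefore a finitely generated algebra, and its irreducible modules have bounded dimension. Each such module $\kappa$ has an infinitesimal character $\chi_\kappa$.

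\begin{prop}\label{model}
The map $\pi\mapsto e\pi$ is a bijection from $\widehat G_\xi$ onto the classes of irreducible $*$-representations $\kappa$ of $\HH$ with $\re\chi_\kappa\in\xi+\PP$.
\end{prop}

\begin{proof}
Only surjectivity needs proof. Given $\kappa$, equip $Re\otimes_\HH\kappa$ with the form $\ip{r\otimes v}{r'\otimes v'}=\ip{\kappa(r'^*r)v}{v'}$. The quotient by the radical is the irreducible module $X$ with $eX=\kappa$. It is Hermitian, and its form is positive on the $K$-types in $F$.

We apply Vogan's signature theorem \cite[Theorem 1.5]{V84}. It says that the $K$-character of the negative part of $X$ is a finite integer combination $\sum q_j\,X_j|_K$, where the $X_j$ are distinct irreducible tempered modules. We may take them to have real infinitesimal character.

Vogan's proof only shrinks $\re\nu$ in Hermitian standard modules and passes to composition factors. As in \eqref{star}, these operations keep the real part of the infinitesimal character inside $\conv(W\re\chi_X)$, which is contained in $\xi+\PP$. So the unique lowest $K$-type $\mu_j$ of $X_j$ lies in $F$.

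Suppose some $q_j$ is nonzero, and choose such a $j$ with $|m(\mu_j)|$ minimal. By Theorem \ref{vogan}, $\mu_j$ has multiplicity $q_j$ in the negative part, a contradiction. Hence $X$ is unitary.
\end{proof}

\begin{theo}\label{cells}
Every $C^*(G)_\xi$ has a finite composition series whose subquotients are Morita equivalent to algebras $C_0(\R^d)$. Consequently each block has finitely many connected components and finitely generated $K$-theory. The space $\widehat G$ has finitely many connected components up to homeomorphism, and $K_*(C^*(G))$ is a direct sum of copies of finitely many finitely generated groups.
\end{theo}

\begin{proof}
Put $A=eC^*(G)_\xi e$. Filtering by the dimension of irreducible representations gives a finite composition series of $A$. Its $n$-homogeneous subquotient consists of the $C_0$-sections of a locally trivial $M_n(\C)$-bundle over $\mathrm{Irr}_n(A)/\mathrm U(n)$ \cite[\S\S3.5--3.6]{Dixmier}, \cite{Fell}. Here $\mathrm{Irr}_n(A)$ is the space of irreducible representations of $A$ on $\C^n$.

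By Proposition \ref{model}, $\mathrm{Irr}_n(A)$ is in bijection with the set $Y_n$ of irreducible unital $*$-homomorphisms $\kappa:\HH\to M_n(\C)$ such that $\re\chi_\kappa\in\xi+\PP$. The bijection is a homeomorphism. Indeed $\chi_\kappa$ is continuous on both spaces, and $A$ is generated by the fields $\varphi(\chi)\,r$ of Lemma \ref{corner}.

The $*$-homomorphisms $\HH\to M_n(\C)$ form a real algebraic set. By the Tarski--Seidenberg theorem, $Y_n$ is a semialgebraic subset of it. Generators of the polynomial invariants of $\mathrm U(n)$ then embed $Y_n/\mathrm U(n)$ as a semialgebraic set. Such a set is homeomorphic to a union of open simplices in a finite simplicial complex \cite[\S9.2]{BCR}. The bundle is trivial over each open simplex, so the filtration by skeleta gives the composition series. The other assertions follow from this and Theorem \ref{blocks}.
\end{proof}

\section{Components of the Vogan--Zuckerman modules}\label{sec:reg}

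From now on $G$ is connected, and so is every $L_x$. The group $G$ is finitely covered by the product of an abelian group and of simple groups, which we may take to be the real points of simply connected groups. The space $\widehat G$ is open and closed in the product of their duals, and everything below is compatible with that product.

\subsection{The regular part}

A noncompact simple group that is not Kazhdan is locally isomorphic to $\mathrm{SO}(n,1)$ or $\mathrm{SU}(n,1)$. Its spherical unitary dual is a closed half-line, parametrized by the Casimir eigenvalue. The endpoint is the trivial representation. The other points are irreducible principal series, and the tempered ones form a smaller closed half-line \cite{Kostant}.

For these other points, $\re\chi$ lies in the interior of $\PP$. Indeed it lies strictly between two vertices whose difference is twice the half-sum of the positive restricted roots. That difference involves every simple root, so the two vertices share no proper face.

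\begin{nota}
A \emph{datum} is a pair $(\q,\xi)$ with the following properties: $\q=\q_x$ for some $x\in E_c$; the group $L=L_x$ has no compact simple factor; and $\xi$ is a weight of $T$, orthogonal to the roots of $\el$ and nonnegative on those of $\uu$.

The weight $\xi$ extends to a unitary character $\psi$ of $L$. Let $S(\q,\xi)\subset\widehat L$ be the set of all $\psi\otimes Z$, where $Z$ is spherical, unitary, and trivial on the Kazhdan factors of $L$. Then
\begin{equation}\label{stratum}
S(\q,\xi)\simeq\R^d\times[0,\infty)^k,
\end{equation}
where $d$ is the dimension of the split center of $L$, and $k$ is the number of simple factors of $L$ that are not Kazhdan. On $S(\q,\xi)$ we have $\re\chi\in\xi+\PP_x$, so its elements are good. We put
\[\widehat G_\reg=\bigcup_{(\q,\xi)}\LL_x\big(S(\q,\xi)\big).\]
The modules induced from the characters in $S(\q,\xi)$ are the \emph{Vogan--Zuckerman modules} \cite{VZ}. Discrete series correspond to the data for which $L$ is a compact torus.
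\end{nota}

\begin{theo}\label{components}
The set $\widehat G_\reg$ is open and closed in $\widehat G$. It is the union of the connected components that contain a Vogan--Zuckerman module.
\end{theo}

Each $\LL_x(S(\q,\xi))$ is connected, by Theorem \ref{morita}, so only the first assertion needs proof. We shall use two known facts.

The first is Salamanca-Riba's theorem \cite{SR}: an irreducible unitary representation with infinitesimal character $\rho$ is a Vogan--Zuckerman module with $\xi=0$.

The second follows from the Howe--Moore theorem \cite[\S IV.5]{BW}. Suppose $G$ is simple and $\pi\in\widehat G$ is nontrivial, with parameter $\nu$ as in Theorem \ref{vogan}(b). Then
\begin{equation}\label{HM}
\ip{\re\nu}y<h(y)\quad\text{for every nonzero real linear form $y$ on the Lie algebra of $A$.}
\end{equation}

\subsection{A spectral gap}

Fix a $\theta$-stable positive system, and let $\lambda\in E_c$ be dominant. By Observation \ref{obs}, $s(\lambda)$ is dominant and
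\[\lambda=s(\lambda)+\rho-\sum_{\alpha\ \text{simple}}c_\alpha\,\alpha,\]
where $c_\alpha\ge0$, and $c_\alpha=0$ whenever $\ip{s(\lambda)}\alpha>0$. Define
\[N(\lambda)=\{\alpha\text{ simple}:c_\alpha=0\text{ and }\ip\lambda{\alpha^\vee}>1\}.\]

\begin{obse}\label{N}
Suppose $G$ is simple. If $\lambda\ne\rho$ and $\lambda$ is not in the interior of $\PP$, then $N(\lambda)$ is nonempty.
\end{obse}

A root $\alpha$ with $c_\alpha=0$ lies in $N(\lambda)$ exactly when $\ip{s(\lambda)}\alpha>0$, or when $\alpha$ is adjacent to some $\beta$ with $c_\beta>0$. This settles the case $s(\lambda)\neq0$. If $s(\lambda)=0$, the support of $(c_\alpha)$ is $\theta$-stable, nonempty and proper. Since $G$ is simple, some root outside the support is adjacent to it.\qed

\begin{prop}\label{gap}
Suppose $G$ is simple. There is $\varepsilon>0$ with the following property. If $\pi\in\widehat G$ and $\re\chi_\pi$ lies in the interior of $\PP$ but not in $(1-\varepsilon)\PP$, then $\pi$ is spherical and $G$ is locally isomorphic to $\mathrm{SO}(n,1)$ or $\mathrm{SU}(n,1)$.
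\end{prop}

\begin{proof}
Let $(\pi_j)$ be a sequence for which the dominant representatives $\lambda_j$ of $\re\chi_{\pi_j}$ are interior to $\PP$ and tend to a boundary point $\lambda$. Passing to a subsequence, we may assume that the $\pi_j$ have a common lowest $K$-type $\mu$. We must show that $\mu$ is trivial and that $G$ does not have property (T). Replacing $\pi_j$ by its real companion, we may assume $\chi_{\pi_j}=\lambda_j$.

Let $\alpha$ be a simple root whose coefficient $c_\alpha$ vanishes for $\lambda$, so that $\ip\lambda{\omega_\alpha}=h(\omega_\alpha)$. Suppose $\ip{\lambda_j}{\alpha^\vee}>1$ for infinitely many $j$. For those $j$, Proposition \ref{exhaust}(c) and \eqref{t} show that $\ip{\lambda_j}{\omega_\alpha}$ depends only on $\mu$. It therefore equals $h(\omega_\alpha)$, which is impossible for an interior point.

So $\ip{\lambda_j}{\alpha^\vee}\le1$ for all such $\alpha$ and all large $j$. Then $N(\lambda)$ is empty, and Observation \ref{N} gives $\lambda=\rho$. It follows that $\rho-\lambda_j$ is dominant and nonzero for large $j$.

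Write $\pi_j$ as the factor containing $\mu$ of $\Ind(\sigma\otimes e^{\nu_j})$. The $\nu_j$ are real and bounded, so we may assume $\nu_j\to\nu$. Let $\pi$ be the factor of $\Ind(\sigma\otimes e^\nu)$ that contains $\mu$. Since $\mu$ has multiplicity one, the $\mu$-spherical functions of the $\pi_j$ converge locally uniformly to that of $\pi$. Hence $\pi$ is unitary, and it is a limit of $(\pi_j)$.

The element $a+\nu$ is conjugate to $\rho$. For large $j$, the element $a+\nu_j$ lies in the same open chamber. So $y=\nu-\nu_j$ is nonzero and dominant for that chamber, and
\[\ip\nu y=\ip{a+\nu}y=h(y).\]
By \eqref{HM}, $\pi$ is trivial. Thus $\mu$ is trivial, and the trivial representation is not isolated.
\end{proof}

\subsection{Proof of Theorem \ref{components}}

We need three lemmas.

\begin{lemm}\label{unique}
If $\pi_j\to\pi$ in $\widehat G$ and $\pi_j|_K\simeq\pi|_K$ for all $j$, then $\pi$ is the only limit of $(\pi_j)$.
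\end{lemm}

\begin{proof}
Suppose $\pi_1$ is another limit, and let $e$ be the isotypic projection for one of its $K$-types. Choose a self-adjoint $b\in eC^*(G)e$ that acts by $1$ on $e\pi$ and by $-1$ on $e\pi_1$. Rank is lower semicontinuous. For large $j$, the positive and negative parts of $\pi_j(b)$ therefore have ranks at least $\dim e\pi$ and $1$. This contradicts $\dim e\pi_j=\dim e\pi$.
\end{proof}

\begin{lemm}\label{rho}
If $\pi\in\widehat G$ and $\re\chi_\pi=\rho$, then $\pi\in\widehat G_\reg$.
\end{lemm}

\begin{proof}
By Salamanca-Riba's theorem, a real companion of $\pi$ is $\LL_x(\mathbf 1)$ for some datum $(\q_x,0)$. By Theorem \ref{vogan}(c), $\pi$ is then a composition factor of $\LL_x(Z)$ for a spherical $Z$.

The conjugate $\re\chi_Z+\rho_x$ of $\rho$ pairs with $x$ to $h(x)$, so it is a vertex of $\FF_x$. Hence $Z$ is good, $\pi=\LL_x(Z)$, and $Z$ is unitary. On each simple factor of $L_x$, the parameter $\re\nu$ of $Z$ has the same length as that of the trivial representation. Taking $y=\re\nu$ in \eqref{HM}, we see that $Z$ is trivial on that factor.
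\end{proof}

\begin{lemm}\label{compat}
Let $x,\xi\in E_c$, with $\xi$ orthogonal to the roots of $\el_x$ and nonnegative on those of $\uu_x$. Put $L=L_x$. Suppose $Z\in\widehat L$ is very good and $\re\chi_Z\in\xi+\PP_x$. Then $\LL_x(Z)\in\widehat G_\reg$ if and only if $Z\in\widehat L_\reg$.
\end{lemm}

\begin{proof}
Suppose $Z$ comes from a datum $(\q_1,\xi_1)$ for $L$. Applying the map $s$ of $L$ to $\re\chi_Z$ gives $\xi_1=\xi$. So $(\q_1+\uu_x,\xi)$ is a datum for $G$, and we conclude by induction in stages.

Conversely, suppose $\pi=\LL_x(Z)$ is induced from $Z_1\in S(\q_1,\xi_1)$, where $\q_1=\el_1+\uu_1$. Choose a $\theta$-stable positive system containing the roots of $\uu_1$. Let $\lambda$ and $x'$ be the dominant conjugates of $\re\chi_\pi$ and $x$. The hypotheses on $Z$ show that every simple root of $\uu_{x'}$ lies in $N(\lambda)$.

No simple root $\alpha$ of $\el_1$ lies in $N(\lambda)$. Indeed, if $Z_1$ is trivial on the factor containing $\alpha$, then $\ip\lambda{\alpha^\vee}=1$. Otherwise $c_\alpha>0$, because the nontrivial spherical parameters of that factor are interior to its polytope.

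It follows that $\q_1\subset\q_{x'}$. By induction in stages, $\pi=\LL_{x'}(Z')$ with $Z'$ good and in the regular part of $\widehat{L_{x'}}$. By Proposition \ref{exhaust}(b), the pair $(x',Z')$ is conjugate to $(x,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
We prove two statements together, by induction on $\dim[\g,\g]$:
\begin{enumerate}[(i)]
\item $\widehat G_\reg$ is open and closed;
\item $\widehat G_\reg$ contains every $\pi\in\widehat G$ for which $\re\chi_\pi$ is close enough to $\rho$.
\end{enumerate}
Both pass to products, and both are clear for abelian or compact groups. So assume that $G$ is simple and noncompact. Let $\pi\in\widehat G$, and let $\lambda$ be the dominant representative of $\re\chi_\pi$.

\emph{Case 1: $\lambda$ is interior to $\PP$.} Such $\pi$ form an open set $\widehat G^\circ$. A representation coming from a datum with $\q_x\neq\g$ has $t_x\ge h(x)$, so it is not in $\widehat G^\circ$. Hence $\widehat G^\circ\cap\widehat G_\reg$ is empty if $G$ is Kazhdan. Otherwise it is the set of nontrivial spherical representations, which is open.

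That set is also closed in $\widehat G^\circ$. If a sequence in it has a limit in $\widehat G^\circ$, its Casimir eigenvalues converge. So it converges to a spherical representation with the same infinitesimal character as the limit. This representation is nontrivial, and Lemma \ref{unique} applies. Finally, if $\lambda$ is close to $\rho$, then $\pi\in\widehat G_\reg$ by Proposition \ref{gap}.

\emph{Case 2: $\lambda$ is not interior, and $\lambda\ne\rho$.} The set $N(\lambda)$ is nonempty. It contains every simple root that is not orthogonal to $s(\lambda)$. Apply Proposition \ref{exhaust}(c) to $\sum_{\alpha\in N(\lambda)}\omega_\alpha$. We obtain $\pi=\LL_x(Z)$, where $L=L_x$ is proper and $Z$ satisfies the hypotheses of Lemma \ref{compat}, with $\xi$ conjugate to $s(\lambda)$.

Those hypotheses define an open subset $V$ of $\widehat L$, by Theorem \ref{blocks} for $L$. By Theorem \ref{morita}, $\LL_x$ is a homeomorphism from $V$ onto an open neighborhood of $\pi$. By Lemma \ref{compat} and (i) for $L$, membership in $\widehat G_\reg$ is constant near $\pi$.

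Suppose moreover that $\lambda$ is close to $\rho$. The values of $s(\re\chi)$ on $\widehat G$ form a discrete set, so $\xi=0$. Then $\re\chi_Z$ is close to the half-sum of positive roots of $\el$. Statement (ii) for $L$ and Lemma \ref{compat} give $\pi\in\widehat G_\reg$.

\emph{Case 3: $\lambda=\rho$.} Here $\pi\in\widehat G_\reg$ by Lemma \ref{rho}. This completes the proof of (ii), since there are finitely many groups $L_x$. By (ii), $\widehat G_\reg$ is a neighborhood of $\pi$, and this completes the proof of (i).
\end{proof}

\begin{coro}
Suppose $G$ has discrete series. For a Harish-Chandra parameter $\Lambda$, let $\rho_\Lambda$ be half the sum of the roots that are positive on $\Lambda$. Two discrete series $\pi_\Lambda$ and $\pi_{\Lambda'}$ lie in the same component of $\widehat G$ if and only if $\Lambda-\rho_\Lambda$ and $\Lambda'-\rho_{\Lambda'}$ are conjugate under $K$.
\end{coro}

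\begin{proof}
The representation $\pi_\Lambda$ lies in the block of $\xi=\Lambda-\rho_\Lambda$, so the condition is necessary.

Conversely, two chambers whose closures contain $\xi$ are joined by a gallery of such chambers. Consider two adjacent ones, separated by the wall of a root $\alpha$. If $\alpha$ is compact, they give the same discrete series.

If $\alpha$ is noncompact, the wall defines a datum $(\q,\xi)$ whose Levi subgroup has a single simple factor, locally isomorphic to $\mathrm{SL}(2,\R)$. The closure of $S(\q,\xi)$ contains the two discrete series at the end of the complementary series. They are good, and they induce to the discrete series of $G$ attached to the two chambers. Theorem \ref{morita}(a) shows that these lie in one component.
\end{proof}

\subsection{$K$-theory}

Write $C^*(G)_\reg$ for the direct summand of $C^*(G)$ with spectrum $\widehat G_\reg$, and $C^*_r(G)_\reg$ for its image in $C^*_r(G)$.

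\begin{theo}\label{ktheory}
The group $K_*(C^*(G)_\reg)$ is free abelian. It has a basis indexed by the $K$-conjugacy classes of data $(\q,\xi)$ for which every simple factor of $L$ is Kazhdan. The generator attached to $(\q,\xi)$ has degree $d$ modulo $2$, where $d$ is the dimension of the split center of $L$. The generators with $L$ abelian map to a basis of $K_*(C^*_r(G)_\reg)$, and the others map to zero.
\end{theo}

\begin{proof}
Call the sets $\LL_x(S(\q,\xi))$ \emph{strata}. By Theorem \ref{vogan}(c), every member of a stratum has a unique lowest $K$-type, with highest weight $\xi+2\rho(\uu\cap\pe)$.

This $K$-type determines the datum up to conjugacy. Suppose that $(\q_x,\xi)$ and $(\q_{x'},\xi')$ give the same type, with $x$ and $x'$ dominant for $\ka$. The two strata lie in the same block, so $\xi=\xi'$ and $\rho(\uu\cap\pe)=\rho(\uu'\cap\pe)$. Pairing with $x$ and with $x'$ gives $\uu\cap\pe=\uu'\cap\pe$, and therefore $\el\cap\pe=\el'\cap\pe$. Since there are no compact factors, $\el$ is generated by $\mathfrak t$ and $\el\cap\pe$. So $\el=\el'$, and $\q_x=\q_{x'}$.

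The strata are thus disjoint, and each block contains finitely many of them. Within a block, list them by increasing norm of the lowest $K$-type. The union of the first $j$ strata is open in the regular part of the block, since it consists of the representations there that contain one of the first $j$ types.

The minimal projection attached to the lowest $K$-type has rank one throughout a stratum. By Theorem \ref{morita} and \eqref{stratum}, the corresponding subquotient is Morita equivalent to $C_0(\R^d\times[0,\infty)^k)$. Its $K$-theory vanishes when $k\ge1$.

A stratum with $k=0$ is closed in $\widehat G$. Indeed its members all have the same restriction to $K$, by the Blattner formula. A sequence in it that converges in $\widehat G$ has bounded infinitesimal characters, so a subsequence converges inside the stratum. Lemma \ref{unique} then applies.

The strata with $k=0$ therefore define a quotient of $C^*(G)_\reg$ that is Morita equivalent to a direct sum of algebras $C_0(\R^d)$. In each block, the kernel has a finite composition series with vanishing $K$-theory. The quotient map is thus an isomorphism in $K$-theory, and the Bott elements give the basis.

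A stratum meets $\widetilde G$ only when $L$ has no Kazhdan factor. The intersection is then again of the form $\R^d\times[0,\infty)^k$. The same argument computes $K_*(C^*_r(G)_\reg)$ from the strata with $L$ abelian. The two computations are compatible with the regular representation, which proves the last assertion.
\end{proof}

\begin{exem}
Take $G=\mathrm{Sp}(4,\R)$ and $\xi=0$. The regular part of this block has two components. One is the trivial representation. The other consists of four discrete series and three half-lines. Each half-line ends at a nontempered Vogan--Zuckerman module, and accumulates there on two of the discrete series. The $K_0$-group is $\mathbb Z^5$, and the regular representation maps it onto $\mathbb Z^4$.
\end{exem}

\begin{coro}
Suppose $G$ is connected and semisimple. If some proper subgroup $L_x$ has a Kazhdan factor, then the kernel of $K_*(C^*(G))\to K_*(C^*_r(G))$ has infinite rank. Otherwise that kernel is finitely generated.
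\end{coro}

\begin{proof}
In the first case, intersect $\q_x$ with a $\theta$-stable Borel subalgebra in each of the other simple factors of $\el_x$. We get a proper $\theta$-stable parabolic subalgebra whose Levi subgroup has one simple factor, and that factor is Kazhdan. It belongs to infinitely many data, and Theorem \ref{ktheory} applies.

In the second case, $L_\xi$ has the Haagerup property for every $\xi\ne0$ \cite[Ch.~4]{CCJJV}. Its regular representation then induces an isomorphism in $K$-theory \cite{HK}. By Theorem \ref{blocks}, the same holds for every block of $G$ with $\xi\neq0$. So the kernel lies in the $K$-theory of the block $\xi=0$, which is finitely generated by Theorem \ref{cells}.
\end{proof}

For example, the kernel is finitely generated for $\mathrm{SL}(4,\R)$, $\mathrm{SU}(2,2)$ and $\mathrm{Sp}(2,1)$. It has infinite rank for $\mathrm{SL}(5,\R)$, $\mathrm{SL}(4,\C)$ and $\mathrm{Sp}(3,1)$.

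\end{document}
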